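\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMME}{Lemma}[section]
\newtheorem{PROP}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gE}{\mathbf{E}}
\newcommand{\gF}{\mathbf{F}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textbf{(#1)}}
\DeclareMathOperator{\Tr}{Tr}
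\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A mollified parametrix for degenerate Kolmogorov equations]{A mollified parametrix and the martingale problem for degenerate Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Menozzi's theorem that the martingale problem is well posed for a chain of differential equations whose first link is driven by a Brownian noise with H\"older continuous covariance. The main point is to solve the equation for the covariance of the parametrix backward in time, from a positive terminal value that does not depend on the freezing point. At the terminal time the parametrix is then an ordinary mollifier, and uniqueness follows from two elementary estimates and It\^o's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniqueness in law from one step of the parametrix}

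Bass and Perkins \cite{BP09} observed that the first step of the parametrix expansion of McKean and Singer \cite{MS67} is enough to prove uniqueness for a martingale problem. Our simplification is easiest to describe in their setting, where $L=\frac12\Tr(a(x)D_x^2)$ with $a$ bounded, uniformly elliptic and $\eta$-H\"older continuous. Denote by
\[
g(K,z):=\det(2\pi K)^{-1/2}\exp\bigl(-\tfrac12\langle K^{-1}z,z\rangle\bigr)
\]
the centered Gaussian density with covariance $K$. The parametrix $g((t-s)a(y),x-y)$ solves the backward equation with coefficients frozen at $y$. Applying $\partial_s+L$ to it leaves an error whose $L^1(dy)$ norm is $O((t-s)^{\eta/2-1})$. This is integrable in time, and it leads to a contraction inequality for the difference of two solutions.

The parametrix is singular at $s=t$, so it must be regularized before it can serve as a test function. The usual way is to shift time, that is, to take the covariance $(t-s+\eps)a(y)$. The terminal value $g(\eps a(y),x-y)$ is then not a probability density in $y$, and one has to prove that it still converges to a Dirac mass. This is easy for elliptic operators. Menozzi \cite{Men11} extended the method to the degenerate operators considered below, and there this step is the longest part of the proof. It requires comparing the covariances attached to different freezing points, and a nonlinear flow with its linearization, at each of the scales of the system.

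We take instead the covariance
\[
\eps I+(t-s)a(y).
\]
The resulting kernel solves the same frozen equation and satisfies the same error bound. Its terminal value is the convolution kernel $g(\eps I,x-y)$, so there is no Dirac limit left to study. The purpose of this note is to carry out this idea in the degenerate case.

\subsection{Setting and main result}

Write $\x=(x_1,\dots,x_n)$, with $x_i\in\R^d$, for a point of $\R^{nd}$, and let $B=(I_d,0,\dots,0)^*$ embed $\R^d$ as the first block. We consider
\begin{equation}\label{SYST}
d\X_t=\gF(t,\X_t)\,dt+B\sigma(t,\X_t)\,dW_t ,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion, $\gF=(F_1,\dots,F_n)$, and for $i\ge2$ the function $F_i$ depends only on $(t,x_{i-1},\dots,x_n)$. With $a=\sigma\sigma^*$, the generator is
\[
L_t\varphi=\langle\gF(t,\cdot),D_\x\varphi\rangle+\tfrac12\Tr\bigl(a(t,\cdot)D^2_{x_1}\varphi\bigr).
\]
The coefficients are Borel, and $\gF(\cdot,\mathbf 0)$ is locally integrable, as is implicit in \cite{Men11}. No regularity in time is required. We say that \A{A-$\eta$} holds if there are constants $\kappa,\Lambda$ for which the following three conditions are met.
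\begin{trivlist}
\item[\A{R-$\eta$}] In the space variable, $a$ is $\eta$-H\"older and $F_2,\dots,F_n$ are Lipschitz, with constant $\kappa$. The function $F_1$ is either $\kappa$-Lipschitz in space or bounded by $\kappa$.
\item[\A{UE}] The eigenvalues of $a(t,\x)$ lie in $[\Lambda^{-1},\Lambda]$.
\item[\A{ND-$\eta$}] For $1\le i<n$, the derivative $D_{x_i}F_{i+1}$ exists and is $\eta$-H\"older in $x_i$ with constant $\kappa$. It takes its values in a closed convex set $\cE_i$ of $d\times d$ matrices, all of which are invertible.
\end{trivlist}
These are the assumptions of \cite{Men11}, except that we need the H\"older continuity of $D_{x_i}F_{i+1}$ in the variable $x_i$ only.

A solution of the martingale problem starting from $(t_0,\x_0)$ is a probability on $C([t_0,\infty),\R^{nd})$ under which the canonical process satisfies $\X_{t_0}=\x_0$ and $\varphi(\X_t)-\int_{t_0}^tL_s\varphi(\X_s)\,ds$ is a martingale for every $\varphi\in C^2_c(\R^{nd})$.

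\begin{THM}[{\cite[Theorem 1.1]{Men11}}]\label{MAIN}
Let $\eta\in(0,1]$ and assume \A{A-$\eta$}. For every $(t_0,\x_0)\in\R_+\times\R^{nd}$, the martingale problem has exactly one solution. In particular, uniqueness in law holds for \eqref{SYST}.
\end{THM}

Delarue and Menozzi \cite{DM10} had treated the case $\eta>1/2$ with viscosity solutions. Besides the Dirac limit, the proof in \cite{Men11} rests on three results quoted from \cite{DM10}: a scaling property of the frozen covariance (Propositions 3.1 and 3.4 there), a comparison of rescaled forward and backward flows (Lemma 5.3), and a bound on the error kernel (Lemma 5.5). Later proofs weaken the assumptions and use more machinery. Menozzi \cite{Men18} allows a continuous $a$ by means of Calder\'on--Zygmund estimates and localization; see also Brunick \cite{Bru13} and Priola \cite{Pri15}. Chaudru de Raynal and Menozzi \cite{CM22} allow H\"older drifts. They use $L^q$--$L^p$ estimates together with the scaling property, a flow comparison and a Dirac limit.

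We keep the contraction argument of \cite{BP09,Men11} and the linearization along the backward flow of \cite{DM10}. Our choice of terminal covariance removes the Dirac limit, and with it any need to know how the covariance varies with the freezing point. Writing the kernel directly in the backward variable removes the comparison of flows. Working at a fixed time removes the Green operators. What remains are versions of the scaling property and of the kernel bound, and Section~\ref{SEC2} proves both in full. The theorem is deduced in Section~\ref{SEC3}. Transporting Gaussians of positive width along a flow is familiar from wave packet parametrices (see e.g.\ \cite{MMT08}), but we have not seen this choice of covariance used for martingale problems.

Appendix~\ref{APP} is not needed for Theorem~\ref{MAIN}. It shows that a few more lines give uniqueness for the H\"older drifts of \cite{CM22}. We do not revisit the density estimates obtained in these papers.

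\section{The reference Gaussian kernel}\label{SEC2}

We first estimate the covariance of a linear system, and then apply the result to a linearization of \eqref{SYST}. The letters $c,C$ denote positive constants that depend only on $n,d,\eta,\kappa,\Lambda$ and the sets $\cE_i$. Since $|D_{x_i}F_{i+1}|\le\kappa$ in operator norm, we may intersect $\cE_i$ with the closed ball of radius $\kappa$. It is then compact and convex, and $|\alpha^{-1}|\le C$ for all $\alpha\in\cE_i$.

Throughout this section $t>0$ and $\eps\in(0,\frac12]$ are fixed, and $s\ge0$ ranges over $[t-\frac12,t]$. We set
\[
r:=t-s+\eps\in(0,1],\qquad \Sc_h:=\diag\bigl(h^{1/2}I_d,\,h^{3/2}I_d,\dots,h^{n-1/2}I_d\bigr)\quad(h>0).
\]

\subsection{A covariance estimate for linear drifts}

Let $s\mapsto\alpha_s^i\in\cE_i$ and $s\mapsto\bar a_s$ be measurable, with $\bar a_s$ symmetric and satisfying \A{UE}. Define the matrix $\gA_s$ by $\gA_s\z=(0,\alpha^1_sz_1,\dots,\alpha^{n-1}_sz_{n-1})$. Let $\K$ be the absolutely continuous solution of the linear equation
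\begin{equation}\label{LYAP}
\dot\K_s=\gA_s\K_s+\K_s\gA_s^*-B\bar a_sB^*,\qquad \K_t=\Sc_\eps^2 .
\end{equation}
It is symmetric, because $\K^*$ solves the same equation.

\begin{LEMME}\label{COV}
For all $\bxi\in\R^{nd}$, we have $c\,|\Sc_r\bxi|^2\le\langle\K_s\bxi,\bxi\rangle\le C\,|\Sc_r\bxi|^2$.
\end{LEMME}

\begin{proof}
We use the adjoint equation, as in linear control theory, and then Landau's interpolation argument. Fix $s$ and assume $|\Sc_r\bxi|=1$. Let $v$ solve $\dot v=-\gA^*v$ on $[s,t]$ with $v(s)=\bxi$. By \eqref{LYAP}, the derivative of $\langle\K v,v\rangle$ is $-\langle\bar a v_1,v_1\rangle$. Integrate this over $[s,t]$ and rescale, setting $\lambda:=(t-s)/r=1-\eps/r$ and $w(u):=\Sc_rv(s+ru)$ for $u\in[0,\lambda]$. We get
\begin{equation}\label{QUAD}
\langle\K_s\bxi,\bxi\rangle=|\Sc_{1-\lambda}w(\lambda)|^2+\int_0^\lambda\langle\bar a_{s+ru}w_1(u),w_1(u)\rangle\,du,
\end{equation}
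where
\[
|w(0)|=1,\qquad \dot w_i(u)=-(\alpha^i_{s+ru})^*w_{i+1}(u)\quad(1\le i<n),\qquad \dot w_n=0 .
\]
Since $|\dot w|\le\kappa|w|$, we have $e^{-\kappa}\le|w|\le e^{\kappa}$, and $w$ is $C$-Lipschitz. The upper bound follows. If $\lambda\le\frac12$, the first term of \eqref{QUAD} gives the lower bound.

Suppose now that $\lambda>\frac12$. Put
\[
m_0:=\Bigl(\int_0^{1/2}|w_1|^2\Bigr)^{1/2},\qquad m_i:=\max_{[0,1/2]}|w_i|\quad(1\le i\le n).
\]
By \eqref{QUAD} and \A{UE} it suffices to show that $m_0\ge c$. Given $u\in[0,\frac12]$ and $h\in(0,\frac12]$, choose an interval $J\subset[0,\frac12]$ of length $h$ that contains $u$. The average $\bar\alpha^i$ of $\alpha^i_{s+r\,\cdot}$ over $J$ belongs to $\cE_i$, because this set is closed and convex. As $w$ is $C$-Lipschitz,
\[
h\,w_1(u)=\int_Jw_1+O(h^2),\qquad h\,(\bar\alpha^i)^*w_{i+1}(u)=-\int_J\dot w_i+O(h^2).
\]
The two integrals are bounded by $m_0$ and $2m_i$ respectively, and $|(\bar\alpha^i)^{-1}|\le C$. Hence
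\[
m_{i+1}\le C\,(m_i/h+h),\qquad 0\le i<n,\quad 0<h\le\tfrac12 .
\]
Take $h=\frac12(e^{-\kappa}m_i)^{1/2}$, or let $h\to0$ if $m_i=0$. This gives $m_{i+1}\le C\sqrt{m_i}$, and so $m_i\le Cm_0^{1/2^i}$. Since $|w(0)|=1$, one of $m_1,\dots,m_n$ is at least $n^{-1/2}$. Therefore $m_0\ge c$.
\end{proof}

\subsection{Linearization along the flow and the error estimate}\label{SEC22}

Set $\gG:=\gF$ if $F_1$ is $\kappa$-Lipschitz, and $\gG:=(0,F_2,\dots,F_n)$ otherwise. For $\y\in\R^{nd}$, let $\btheta_s=\btheta_s(\y)$ solve
\begin{equation}\label{FLOW}
\dot\btheta_s=\gG(s,\btheta_s),\qquad\btheta_t=\y .
\end{equation}
The inverse of the map $\y\mapsto\btheta_s(\y)$ is the forward flow of $\gG$. By Gronwall's lemma it is $C$-Lipschitz, so it increases volumes by at most a constant factor. Thus, for every Borel function $\psi\ge0$,
\begin{equation}\label{VOL}
\int_{\R^{nd}}\psi(\btheta_s(\y))\,d\y\le C\int_{\R^{nd}}\psi(\y)\,d\y .
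\end{equation}
Let $\gA_s$ and $\K_s$ be as in the previous subsection, for the choice
\[
\alpha^i_s:=D_{x_i}F_{i+1}(s,\btheta_s),\qquad\bar a_s:=a(s,\btheta_s).
\]
Our parametrix and its error are
\[
p(s,\x,\y):=g(\K_s,\x-\btheta_s),\qquad H(s,\x,\y):=(\partial_s+L_s)\,p(s,\x,\y).
\]
Here $L_s$ acts on $\x$, and $\partial_sp$ is defined for every $s$ by the chain rule and the right-hand sides of \eqref{LYAP} and \eqref{FLOW}. Solving these equations by Picard iteration shows that $p$ and $H$ are jointly Borel. By construction,
\begin{equation}\label{TERM}
p(t,\x,\y)=g(\Sc_\eps^2,\x-\y).
\end{equation}

\begin{LEMME}\label{ERR}
For fixed $\eps$, the functions $p$, $D_\x p$ and $H$ are bounded. Moreover, for all $s$ and $\x$,
\[
\int_{\R^{nd}}|H(s,\x,\y)|\,d\y\le C\,(t-s+\eps)^{\eta/2-1}.
\]
\end{LEMME}

\begin{proof}
Write $\z:=\x-\btheta_s$ and $\q:=\K_s^{-1}\z$. Differentiating the Gaussian density gives
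\[
D_\x p=-p\,\q,\qquad D_\x^2p=p\,(\q\q^*-\K_s^{-1}),\qquad\partial_sp=\tfrac12\Tr(\dot\K_sD_\x^2p)-\langle\dot\btheta_s,D_\x p\rangle .
\]
Since $\Tr\gA_s=0$, we have $\frac12\Tr\bigl((\gA_s\K_s+\K_s\gA_s^*)D^2_\x p\bigr)=p\,\langle\gA_s\z,\q\rangle=-\langle\gA_s\z,D_\x p\rangle$. Hence \eqref{LYAP} and \eqref{FLOW} yield
\begin{equation}\label{HFORM}
H=\langle\gR,D_\x p\rangle+\tfrac12\Tr\bigl((a(s,\x)-\bar a_s)D^2_{x_1}p\bigr),\qquad\gR:=\gF(s,\x)-\gG(s,\btheta_s)-\gA_s\z .
\end{equation}

We bound each factor in terms of $\bzeta:=\Sc_r^{-1}\z$. By Lemma~\ref{COV}, the eigenvalues of $\widehat\K:=\Sc_r^{-1}\K_s\Sc_r^{-1}$ lie in $[c,C]$. Since $p=g(\widehat\K,\bzeta)/\det\Sc_r$, it follows that
\begin{equation}\label{GAUSS}
p+|\Sc_rD_\x p|+r\,|D^2_{x_1}p|\le C\,\frac{e^{-c|\bzeta|^2}}{\det\Sc_r}.
\end{equation}
As $r\le1$, we have $|(z_i,\dots,z_n)|\le r^{i-1/2}|\bzeta|$ for every $i$. In particular, in both cases of \A{R-$\eta$},
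\[
|a(s,\x)-\bar a_s|\le\kappa\,r^{\eta/2}|\bzeta|^\eta,\qquad|R_1|\le\kappa\,(1+|\bzeta|).
\]
For $i\ge2$, pass from $\btheta_s$ to $\x$ in $F_i$ by changing first the block $i-1$ and then the blocks $i,\dots,n$. Using \A{ND-$\eta$} for the first change and \A{R-$\eta$} for the second, we find
\[
|R_i|\le\kappa\,|z_{i-1}|^{1+\eta}+\kappa\,|(z_i,\dots,z_n)|\le\kappa\,r^{i-1/2}\bigl(r^{\eta(i-3/2)-1}|\bzeta|^{1+\eta}+|\bzeta|\bigr).
\]
Because $\eta\le1$ and $i-\frac32\ge\frac12$, the bounds on $R_1$ and $R_i$ give
\begin{equation}\label{REM}
|\Sc_r^{-1}\gR|\le C\,r^{\eta/2-1}(1+|\bzeta|)^2 .
\end{equation}
Insert these estimates in \eqref{HFORM}, and absorb the powers of $|\bzeta|$ by decreasing $c$:
\[
|H(s,\x,\y)|\le C\,r^{\eta/2-1}\,\frac{\exp\bigl(-c\,|\Sc_r^{-1}(\x-\btheta_s(\y))|^2\bigr)}{\det\Sc_r}.
\]
Since $r\ge\eps$, this inequality and \eqref{GAUSS} prove the first assertion. Integrating it in $\y$ with \eqref{VOL} proves the second.
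\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{SEC3}

We use the standard reformulation of the martingale problem \cite[Section 5.4]{KS91}. Its solutions are exactly the laws of the weak solutions of \eqref{SYST}. Under any of them, $\X_t-\int_{t_0}^t\gF(s,\X_s)\,ds$ is a continuous local martingale with bracket $\int_{t_0}^tBa(s,\X_s)B^*ds$.

\medskip
\noindent\emph{Uniqueness.} Let $\P_1,\P_2$ be two solutions starting from $(t_0,\x_0)$. As in \cite[Theorem 4.4.2]{EK86}, we show by induction on $k$ that $(\X_{t_0},\dots,\X_{t_k})$ has the same law under both, whenever $t_0<\dots<t_k$. This is clear for $k=0$. Assume it for some $k$, let $\Phi$ be a Borel function of $(\X_{t_0},\dots,\X_{t_k})$ with $|\Phi|\le1$, and define signed measures on $\R^{nd}$ by
\[
\mu_s(f):=\E_1[\Phi f(\X_s)]-\E_2[\Phi f(\X_s)],\qquad s\ge t_k .
\]
We know that $\mu_{t_k}=0$, and we must show that $\mu_s=0$ for all $s\ge t_k$. It suffices to find a constant $\delta\in(0,\frac12]$ such that, for any $\tau\ge t_k$,
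\[
\mu_\tau=0\quad\Longrightarrow\quad\Theta:=\sup_{\tau\le s\le\tau+\delta}\|\mu_s\|=0 .
\]
Here $\|\cdot\|$ is the total variation norm, so that $\Theta\le2$.

Suppose that $\mu_\tau=0$. Fix $t\in(\tau,\tau+\delta]$ and $\eps\in(0,\frac12]$, and take $p$ and $H$ from Section~\ref{SEC22}. The function $g$ is smooth, and for each $\y$ the paths $\K$ and $\btheta$ are absolutely continuous. It\^o's formula therefore applies to $g(\K_s,\X_s-\btheta_s)$. As $D_\x p$ and $a$ are bounded, it shows that
\[
p(s,\X_s,\y)-\int_\tau^sH(u,\X_u,\y)\,du,\qquad s\in[\tau,t],
\]
is a martingale under $\P_1$ and under $\P_2$. Since $\Phi$ is determined by the path up to time $\tau$, and $\mu_\tau=0$, we obtain
\[
\mu_t\bigl(p(t,\cdot,\y)\bigr)=\int_\tau^t\mu_s\bigl(H(s,\cdot,\y)\bigr)\,ds .
\]
Multiply by $f(\y)$, where $f\in C_c(\R^{nd})$ and $|f|\le1$, and integrate in $\y$. By Fubini's theorem, \eqref{TERM} and Lemma~\ref{ERR},
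\[
\bigl|\mu_t\bigl(f*g(\Sc_\eps^2,\cdot)\bigr)\bigr|\le C\,\Theta\int_\tau^t(t-s)^{\eta/2-1}ds\le C_0\,\delta^{\eta/2}\,\Theta ,
\]
where $C_0$ depends only on the data in \A{A-$\eta$}. As $\eps\to0$, the convolution converges uniformly to $f$. Taking the supremum over $f$ and then over $t$ gives $\Theta\le C_0\delta^{\eta/2}\Theta$. Hence $\Theta=0$ as soon as $C_0\delta^{\eta/2}<1$. This completes the induction, and $\P_1=\P_2$.

\medskip
\noindent\emph{Existence.} This part is classical. By Skorokhod's theorem, on a bounded time interval an SDE has a weak solution if its coefficients are Borel, continuous in space, and bounded by a multiple of $1+|\x|$ (see \cite{HS12} for this version). Apply it to the equation for $\X_t-\int_{t_0}^t\gG(s,\mathbf 0)\,ds$ to obtain a weak solution of
\[
d\X_t=\gG(t,\X_t)\,dt+Ba^{1/2}(t,\X_t)\,dW_t,\qquad\X_{t_0}=\x_0,
\]
on $[t_0,T]$. If $\gG\ne\gF$, then $a^{-1/2}F_1$ is bounded, and Girsanov's theorem adds the missing drift $BF_1$. So the martingale problem has a solution on every interval $[t_0,T]$. The uniqueness argument applies on these intervals. The solutions are therefore consistent, and they define a solution on $[t_0,\infty)$. \qed

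\appendix
\section{Extension to H\"older drifts}\label{APP}

The following statement contains the uniqueness assertion of \cite[Theorem 1]{CM22} when $F_1$ is H\"older continuous or bounded. It does not cover the case $F_1\in L^q(L^p)$, which is also treated there. We only change the field $\gG$, by mollifying the drift at a scale that depends on time. This device is taken from Kulik \cite{Kul19}; for mollified flows in the kinetic case see \cite{CMPZ23}.

\begin{PROP}
Keep \A{UE}, the H\"older continuity of $a$, and \A{ND-$\eta$}, and suppose that $|D_{x_i}F_{i+1}|\le\kappa$. Replace the conditions on the drift in \A{R-$\eta$} by the following ones:
\begin{itemize}
\item $|F_1(s,\x)-F_1(s,\x')|\le\kappa\,(1+|\x-\x'|)$;
\item for $2\le i\le j\le n$, the function $F_i$ is $\beta_i^j$-H\"older in $x_j$ with constant $\kappa$, where $\frac{2i-3}{2j-1}<\beta_i^j\le1$.
\end{itemize}
Then the martingale problem has at most one solution for each starting point.
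\end{PROP}

\begin{proof}
Let $\gamma>0$ be the minimum of $\eta/2$ and the numbers $(j-\frac12)\beta_i^j-(i-\frac32)$. Constants may now depend on $\gamma$. In the uniqueness proof, the Lipschitz continuity of the drift served only to bound the sets $\cE_i$, to solve \eqref{FLOW}, and to obtain \eqref{VOL} and \eqref{REM}. It is thus enough, given $t$ and $\eps$, to find a Lipschitz field $\gG$ for which \eqref{VOL} holds and \eqref{REM} holds with $\gamma$ in place of $\eta/2$.

Let $\gA(s,\x)$ be the matrix whose only nonzero blocks are the $D_{x_i}F_{i+1}(s,\x)$, in positions $(i+1,i)$. Put
\[
\gE(s,\x,\bzeta):=\Sc_r^{-1}\bigl[\gF(s,\x+\Sc_r\bzeta)-\gF(s,\x)-\gA(s,\x)\Sc_r\bzeta\bigr].
\]
Changing one block at a time, as for \eqref{REM}, gives $|\gE|\le Cr^{\gamma-1}(1+|\bzeta|)^2$. Let $\nu$ be the standard Gaussian measure on $\R^{nd}$, and define
\[
\gG(s,\x):=\int\gF(s,\x+\Sc_r\bzeta)\,\nu(d\bzeta)=\gF(s,\x)+\Sc_r\int\gE(s,\x,\bzeta)\,\nu(d\bzeta).
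\]
The remainder in \eqref{HFORM} becomes $\Sc_r^{-1}\gR=\gE(s,\btheta_s,\bzeta)-\int\gE(s,\btheta_s,\cdot)\,d\nu$, which gives the required form of \eqref{REM}. The field $\gG$ is smooth in $\x$, and differentiating the Gaussian weight gives
\[
D_\x\gG(s,\x)=\gA(s,\x)+\Sc_r\Bigl(\int\gE(s,\x,\bzeta)\,\bzeta^*\,\nu(d\bzeta)\Bigr)\Sc_r^{-1}.
\]
So $\gG$ is Lipschitz in space, with a constant that depends on $\eps$. Taking the trace, $|\operatorname{div}\gG(s,\cdot)|\le Cr^{\gamma-1}$ with $C$ independent of $\eps$. By Liouville's formula,
\[
\det D_\y\btheta_s=\exp\Bigl(-\int_s^t\operatorname{div}\gG(u,\btheta_u)\,du\Bigr)\ge e^{-C/\gamma},
\]
and \eqref{VOL} follows by a change of variables.
\end{proof}

\end{document}
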